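\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Period $3$ in the disc by Brouwer's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37E30, 37C25, 37E15}
\keywords{Homeomorphisms of the disc; least periods}

\begin{abstract}
Kolev proved that an orientation preserving homeomorphism of the disc
with an orbit of period $3$ has points of all least periods, unless that
orbit has the braid type of a rotation. We give a short proof. For each
$n$, Brouwer's fixed point theorem solves one equation in the plane, and
one inequality between integers shows that the solution has least period
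$n$.
\end{abstract}

\maketitle

\section{Introduction}

On the interval, an orbit of period $3$ forces a continuous map to have
orbits of every period \cite{LY75,Sar64}. On the disc $D^2$, the rotations
of order $3$ show that one must also take into account how the points of
the orbit turn around each other. This information is the braid type of
the orbit: the isotopy class of the map relative to the orbit, taken up to
conjugacy (see \cite{Boy94}).

Which braid types of period $3$ force all periods? Analogues of the
interval theorem for braids were studied by Matsuoka \cite{Mat86}.
Gambaudo, van Strien and Tresser \cite{GST90} exhibited one braid type with
this property, and Kolev \cite{Kol94} showed that the rotations are the
only exceptions. The closest other result is due to Llibre and MacKay
\cite{LM92}, who obtained all periods for pseudo-Anosov classes on the
sphere with four punctures; see also Guaschi \cite{Gua94}. Later, Handel
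\cite{Han97} and Kin \cite{Kin08} studied which braid types are forced.
Our purpose is to give an elementary proof of Kolev's theorem.

\begin{thm}[Kolev]\label{main}
Let $f$ be an orientation preserving homeomorphism of $D^2$ and let $P$ be
a periodic orbit of $f$ of least period $3$. Then $f$ is isotopic, relative
to $P$, to a conjugate of the rotation by $2\pi/3$ or $4\pi/3$, or else
every integer $n\geq1$ is the least period of some point of $D^2$.
\end{thm}

The argument of \cite{Kol94} calls on the Nielsen--Thurston classification,
Ker\'ekj\'art\'o's theorem, the fixed point indices of pseudo-Anosov maps,
Franks' theorem on the annulus, the isotopy stability of periodic orbits
and, when $f$ is not smooth, a lemma of Handel. None of these is used here.
The periodic points come from Brouwer's theorem, applied to a map built
from $f$ itself, so they do not have to be transferred from a model map.
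The classical computation of the mapping class group of the disc with three
marked points serves only to recognize the rotations.

Several ingredients are borrowed. The passage from the disc to the torus is
standard (see \cite{Kat79,FM12}), and it provides linear models for the
classes considered in \cite{LM92}. Locating periodic points by equations in
the universal cover is the method of Nielsen theory, by which the periods
of torus maps were determined in \cite{ABLSS95}. The quadratic form
$\det(v,Av)$ of an integer matrix $A$ is classical too (see \cite{BRW08}).
The step that we have not seen elsewhere is the proof of Lemma~\ref{key},
where a vector minimizing the absolute value of this form rules out all
smaller periods at once. No periodic points are counted, and neither the
small periods nor the branch points need a separate argument in that lemma.
(We know \cite{Mat86,LM92,Gua94} by their results, and have not examined
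their proofs.)

Section~2 describes the passage to the torus, and Section~3 contains the
proof of Theorem~\ref{main}.

\section{Background and definitions}

In this section $P$ is a set of three interior points of $D^2$, and $h$ is
an orientation preserving homeomorphism of $D^2$ such that $h(P)=P$.

\subsection{From the disc to the plane}

Let $S$ be the quotient of $\R^2$ by the maps $x\mapsto\pm x+v$, $v\in\Z^2$,
and let $p:\R^2\to S$ be the projection. The space $S$ is a sphere. The
torus $T=\R^2/\Z^2$ is a double cover of $S$, branched over the four points
of $C=p(\frac12\Z^2)$. Collapsing $\partial D^2$ to a point also gives a
sphere, which we identify with $S$ so that $\partial D^2$ becomes $p(0)$
and $P$ becomes $C\setminus\{p(0)\}$. Then $h$ induces a homeomorphism
$\bar h$ of $S$ which preserves $C$ and fixes $p(0)$.

\subsubsection{}\label{lift}
\emph{There are a homeomorphism $H$ of $\R^2$ and a matrix
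$A\in SL_2(\Z)$ such that $p\circ H=\bar h\circ p$ and}
\begin{equation}\label{equiv}
H(\varepsilon x+v)=\varepsilon H(x)+Av
\qquad(x\in\R^2,\ v\in\Z^2,\ \varepsilon=\pm1).
\end{equation}

Indeed, the double cover of $S\setminus C$ is defined by the homomorphism
$H_1(S\setminus C)\to\Z/2$ which takes the value $1$ on a small loop around
each point of $C$. This homomorphism is invariant under $\bar h$, so
$\bar h$ lifts to the cover. The lift commutes with $x\mapsto-x$, the only
nontrivial deck transformation. As each point of $C$ has a single preimage
in $T$, the lift extends to an orientation preserving homeomorphism of $T$
fixing $0$. Let $A$ be its action on $\pi_1(T)=\Z^2$, and let $H$ be its
lift to $\R^2$ with $H(0)=0$. Then $H(x+v)=H(x)+Av$. The map
$x\mapsto-H(-x)$ lifts the same homeomorphism of $T$ and fixes $0$, so it
equals $H$. This proves \eqref{equiv}. The other lift of $\bar h$ to $T$
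gives the pair $(-H,-A)$.

\subsubsection{}\label{odd}
\emph{If $h$ fixes no point of $P$, then $\tr A$ is odd.}

For $v\in\Z^2$, formula \eqref{equiv} gives
$H(v/2)=H(-v/2+v)=-H(v/2)+Av$, that is, $H(v/2)=Av/2$. Thus $h$ acts on $P$
as $A$ acts on the three nonzero vectors of $(\Z/2)^2$. If none of them is
fixed, then $\det(A-I)=2-\tr A$ is odd.

\subsection{The mapping class group}

Let $G$ be the group of orientation preserving homeomorphisms of $D^2$
preserving $P$, modulo isotopy relative to $P$. Neither the homeomorphisms
nor the isotopies are required to fix $\partial D^2$ pointwise. We use the
following textbook fact; see \cite{Bir74} and
\cite[\S2.2.5 and Chapter~9]{FM12}.

\begin{thm}\label{mcg}
The map $[h]\mapsto\pm A$ is an isomorphism from $G$ onto
$PSL_2(\Z)\cong\Z/2*\Z/3$.
\end{thm}

Concretely, $G$ is the braid group on three strands modulo its centre,
\[
G=\langle\sigma_1,\sigma_2\mid
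\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2,\
(\sigma_1\sigma_2)^3=1\rangle.
\]
The half twists $\sigma_1,\sigma_2$ lift to Dehn twists of $T$, with
matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ in a suitable
basis, and $PSL_2(\Z)$ has the same presentation on these two matrices.

An element of finite order in a free product is conjugate into one of the
factors. Hence \emph{all subgroups of order $3$ of $G$ are conjugate}.

\section{Proof of main theorem}

Let $r$ be the rotation by $2\pi/3$. The orbit $P$ lies either in the
boundary or in the interior of $D^2$. In both cases we may assume, after
conjugating $f$, that $P$ is also an orbit of $r$.

Suppose that $P\subset\partial D^2$. Choose $g=r^{\pm1}$ equal to $f$ on
$P$. Then $g^{-1}f$ fixes each point of $P$ and preserves each of the three
arcs between them. Linear interpolation on these arcs is an isotopy,
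relative to $P$, from its boundary map to the identity. By Alexander's
trick $g^{-1}f$ is isotopic, relative to $\partial D^2$, to the radial
extension of its boundary map. Extending the first isotopy radially, we
conclude that $f$ is isotopic to $g$ relative to $P$.

From now on $P$ lies in the interior. Let $(F,A)$ be the pair attached to
$f$ in \ref{lift}. By \ref{odd} the trace of $A$ is odd. Replacing $(F,A)$
by $(-F,-A)$ if necessary, we have
\[
\tr A=1\qquad\text{or}\qquad\tr A\geq3.
\]

If $\tr A=1$, then $A^2=A-I$, so $A^3=-I$ while $A\neq\pm I$. By
Theorem~\ref{mcg}, $[f]$ has order $3$ in $G$. So does $[r]$, and therefore
$[f]=[h\,r^{\pm1}h^{-1}]$ for some $[h]\in G$. This is the first
alternative of Theorem~\ref{main}. The second comes from the following
lemma.

\begin{lem}\label{key}
If $\tr A\geq3$, then $\bar f:S\to S$ has a point of least period $n$ for
every $n\geq1$.
\end{lem}

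\begin{proof}[Proof of Lemma~\ref{key}]
The eigenvalues of $A$ are irrational numbers $\lambda>1$ and
$\lambda^{-1}$. The traces $t_k=\tr A^k=\lambda^k+\lambda^{-k}$ satisfy
$3\leq t_1<t_2<\cdots$, and
\[
\det(A^k\pm I)=2\pm t_k\neq0\qquad(k\geq1).
\]
For $v\in\Z^2$ put $Q(v)=|\det(v,Av)|$. Since $A$ has no rational
eigenvector, $Q(v)$ is a positive integer when $v\neq0$. If $M$ is an
integer matrix commuting with $A$, then
\begin{equation}\label{norm}
Q(Mv)=|\det(Mv,MAv)|=|\det M|\,Q(v).
\end{equation}
Choose $u\in\Z^2\setminus\{0\}$ with $Q(u)$ as small as possible.

By \eqref{equiv} and induction,
\begin{equation}\label{iter}
F^k(\varepsilon x+v)=\varepsilon F^k(x)+A^kv\qquad(k\geq1).
\end{equation}
In particular $F^n-A^n$ is $\Z^2$-periodic, hence bounded. The continuous
map
\[
x\longmapsto(A^n+I)^{-1}\bigl(u+A^nx-F^n(x)\bigr)
\]
therefore sends the whole plane into a closed disc. By Brouwer's theorem it
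has a fixed point $x$ in that disc, which means that
\[
F^n(x)=-x+u.
\]
Thus $p(x)$ is fixed by $\bar f^{\,n}$. Let $d\leq n$ be its least period,
so that
\[
F^d(x)=\varepsilon x+w
\]
for some $\varepsilon=\pm1$ and $w\in\Z^2$. By \eqref{iter}, the identity
$F^n(F^d(x))=F^d(F^n(x))$ reads
$\varepsilon(-x+u)+A^nw=-(\varepsilon x+w)+A^du$. The point $x$ cancels,
leaving
\[
(A^n+I)\,w=(A^d-\varepsilon I)\,u.
\]
The right-hand side is nonzero, so $w\neq0$ and $Q(w)\geq Q(u)$. Applying
$Q$ to both sides and using \eqref{norm}, we obtain
\[
(t_n+2)\,Q(u)\leq(t_n+2)\,Q(w)=|2-\varepsilon t_d|\,Q(u)
\leq(t_d+2)\,Q(u).
\]
Hence $t_n\leq t_d$, and $d=n$.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. For $n\geq2$, the point
given by Lemma~\ref{key} differs from the fixed point $p(0)$. It therefore
lies in $S\setminus\{p(0)\}$, which is the interior of $D^2$, and there
$\bar f$ coincides with $f$. For $n=1$, apply Brouwer's theorem to $f$.
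\hfill$\square$

\begin{rmk}
The minus sign in the equation $F^n(x)=-x+u$ matters. Take
$F=A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, for which
$\det(A-I)=-1$. Any solution of $A^2x=x+u$ with $u\in\Z^2$ satisfies
$(A+I)x=(A-I)^{-1}u\in\Z^2$, so it projects to a fixed point of $S$. With
the plus sign, period $2$ would be missed.
\end{rmk}

\end{document}
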